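# Khovanov polynomials of pretzel knots of arbitrary genus: nimble and resonant evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed formula for the reduced Khovanov polynomial of every pretzel knot, for any genus $g$ and any windings $n_0,\dots,n_g$, and show that the reduced integral homology is torsion-free. A complete answer was previously available for $g\le2$. The formula comes from a recursion, valid for all pretzel links, that removes a full twist from every braid at once. It proves the "nimble" correction term conjectured by Anokhina, Morozov and Popolitov, and it covers the regions they left open. There a new effect appears. If at least two windings have each sign, the polynomial contains a term *linear* in the smallest winding, so the evolution operator has a Jordan block. We call such evolution "resonant".

## 1 Introduction

If a knot diagram contains a two-strand braid with $n$ crossings, its Jones polynomial is a combination of two exponentials in $n$. This property is called *evolution*. Khovanov polynomials obey a similar law, but only piecewise [2, 3]. For example, put $\lambda=q^2T$. The reduced polynomial of $\mathrm{Torus}[2,n]$, $n\ge1$, is $q^{n-1}\theta_n(\lambda)$, where

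$$\theta_n(\lambda)=1+\sum_{a=2}^{n}\lambda^a=\frac{1-\lambda+\lambda^2-\lambda^{n+1}}{1-\lambda}.\tag{1.1}$$

Up to framing, the eigenvalues are $1$ and $\lambda$. For negative $n$ the same expression needs an extra factor. In families with more parameters the jumps between regions are more complicated. Here we determine them for the whole pretzel family.

### 1.1 The problem

Anokhina, Morozov and Popolitov [1] studied this family by computer. In the region where one winding is even, negative and shorter than the others, all of which are positive, they conjectured a correction to the answer suggested by the Jones polynomial. The correction contains the extra eigenvalues $\lambda^2,\dots,\lambda^g$, and they named this behaviour nimble evolution.

Their regions fill the parameter space for $g\le2$, where the homology had been computed by Manion [4, 5]. For $g\ge3$ part of the space was left without even a conjectural formula. To our knowledge, later results for many braids concern only particular features of the homology (Section 6). The problem is to find, and prove, the answer everywhere.

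### 1.2 The main results

#### 1.2.1 One formula describes all pretzel knots

The reduced polynomial of a pretzel knot is a Jones term plus a multiple of $1+T$. Theorem 1 gives this multiple explicitly. It is controlled by the shortest winding that remains after pairs $r,-r$ are discarded. The formula also tells exactly which pretzel knots are thin.

#### 1.2.2 Evolution is nimble, and can be resonant

In a generic chamber the evolution is ordinary in every direction except that of the shortest winding. In that direction other powers of $\lambda$ occur. From genus 3 on, a term linear in the winding can occur as well, and then no finite sum of pure exponentials describes the chamber.

#### 1.2.3 Links obey the same recursion

Theorem 2 and Section 5.1 determine the reduced integral homology of every pretzel link, with any marked component. All its torsion has order two.

## 2 Pretzel knots and their complexes

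The diagram $\mathrm{Pretzel}[\vec n]$, $\vec n=(n_0,\dots,n_g)$, is a row of vertical two-strand braids. Neighbours are joined at the top and at the bottom, and two closing arcs join the last braid to the first. It is a knot if exactly one winding is even, or if all windings are odd and $g$ is even. Put $\epsilon_i=\operatorname{sgn}n_i$ and $\Sigma=\sum_i\epsilon_i$. Our convention is that an antiparallel braid has crossings of sign $\epsilon_i$.

We mark the upper closing arc. By rotating the list or turning the diagram over, any component can be marked in this way. The empty list gives two circles.

Let $\widetilde{Kh}(q,T)$ be the Poincaré polynomial of reduced Khovanov homology over a field, equal to $1$ for the unknot. Let $\nu$ be the sum of the windings of the parallel braids. We use

$$\mathcal P(\vec n)=(q^3T)^{\nu}\,\widetilde{Kh}(q,T).\tag{2.1}$$

The polynomial of [1] is $\mathcal X=q\mathcal P$. The mirror map $\vec n\to-\vec n$ acts on $\mathcal P$ by inverting $q$ and $T$. The *weight* of a homogeneous element is its monomial in $\mathcal P$.

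We need one known simplification ([6]; see [4, §2.1]). Over $\mathbb Z$, the complex of a braid with winding $n$ of sign $\epsilon$ is homotopy equivalent to a chain of objects $[f]$, $-1\le f\le|n|-1$:

$$[-1]\ \overset{\text{saddle}}{\longleftrightarrow}\ [0]\ \overset{y-x}{\longleftrightarrow}\ [1]\ \overset{y+x}{\longleftrightarrow}\ [2]\ \overset{y-x}{\longleftrightarrow}\ \cdots\tag{2.2}$$

The arrows point left for $n>0$ and right for $n<0$. The object $[-1]$ is the vertical smoothing. Every other object is the horizontal smoothing, and $x,y$ are dots on its upper and lower arcs. In the normalization (2.1), $[-1]$ has weight $\lambda^n$, and $[f]$ has weight $q^{\epsilon}\lambda^{n-\epsilon(f+1)}$ for $f\ge0$.

Gluing these chains gives a complex $C(\vec n)$ that computes $\mathcal P(\vec n)$. Its *states* are tuples $f=(f_i)$. The arrows of braid $i$ carry the sign $\eta_i(f)=(-1)^{f_0+\dots+f_{i-1}}$. Each unmarked circle contributes $\mathcal A=\mathbb Z[X]/(X^2)$, where $1$ and $X$ have weights $q$ and $q^{-1}$. A dot on the marked circle acts as zero.

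## 3 Reduced Khovanov polynomials

In this section all $n_i\ne0$. Zero windings are simpler and are treated in Section 5.1.

### 3.1 The general formula

To a winding $n$ of sign $\epsilon$ attach the factor

$$w_n(z)=z^{\epsilon}\lambda^{n-\epsilon}+\sum_{a=0}^{|n|-2}\lambda^{\epsilon a}=\frac1{1-\lambda^{\epsilon}}+\lambda^{n-\epsilon}\Big(z^{\epsilon}-\frac1{1-\lambda^{\epsilon}}\Big).\tag{3.1}$$

Expand $G(z)=\prod_iw_{n_i}(z)=\sum_mG_mz^m$, and define

$$V(\vec n)=\frac{(1-\lambda+\lambda^2)\,G(1)-\lambda\,G(\lambda)}{1-\lambda},\tag{3.2}$$

$$\Omega(\vec n)=\sum_{s\ge2}\omega_s\,G_{-s},\qquad \omega_s=\theta_s(\lambda^{-1})+(-1)^s\lambda^{s-1}\theta_s(\lambda).\tag{3.3}$$

The homology lies on two diagonals, and $V$ is the Jones polynomial up to normalization. More precisely, Section 4.1 shows that

$$\mathcal P=q^{\Sigma+1}U(\lambda)+q^{\Sigma-1}L(\lambda),\qquad L=V+\lambda U.\tag{3.4}$$

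So the task is to find $U$.

For $r\ge1$ put $c_r=\#\{i:n_i=r\}-\#\{i:n_i=-r\}$. Let $\mu$ be the least $r$ with $c_r\neq0$. For a knot $\mu$ exists, because either there is a single even winding or the number of windings is odd. After mirroring we may assume $c_\mu>0$. Let $\vec n^{(k)}$ be the list of the numbers $n_i-2k\epsilon_i$, over those $i$ with $|n_i|>2k$.

**Theorem 1.** *The reduced integral Khovanov homology of a pretzel knot is torsion-free. If $c_\mu>0$, then*

$$\boxed{\ \mathcal P(\vec n)=q^{\Sigma-1}V(\vec n)+(1+T)\,q^{\Sigma+1}U,\qquad U=\sum_{0\le k<\mu/2}\Omega\big(\vec n^{(k)}\big)\ }\tag{3.5}$$

This is the solution of a recursion that also holds for links. Put $c=c_1$. Let $\vec n'$ be obtained from $\vec n$ by deleting the entries $\pm1$ and replacing every other $n_i$ by $n_i-2\epsilon_i$. Any resulting zeros are kept. Define $h_j$ by

$$\mathcal P(\vec n')=\sum_j q^{\Sigma-c+1-2j}\,h_j(\lambda),\tag{3.6}$$

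and call the weights in the $j$-th term *diagonal $j$*.

**Theorem 2.** *For any pretzel link with $c\ge0$, over any field,*

$$\boxed{\ U(\vec n)=\Omega(\vec n)+\lambda^{-c}\sum_{a\ge0}(-\lambda)^a\,h_{-a-c}\ }\tag{3.7}$$

*For any $c$, the torsion of the reduced integral homology of $\vec n$ is isomorphic to the torsion on diagonal $1-c$ for $\vec n'$.*

If all $|n_i|\ge3$, the recursion is simply $U(\vec n)=\Omega(\vec n)+U(\vec n')$. Theorem 2 is proved in Section 4. Theorem 1 and the next two corollaries are proved in Section 5.

### 3.2 Bulk and exceptional regions

Put $[3]=1-\lambda-\lambda^{-1}$. Then

$$w_n(1)=\frac{1-\lambda^n}{1-\lambda^{\epsilon}},\qquad w_n(\lambda)=\frac{1+[3]\lambda^n}{1-\lambda^{\epsilon}}.$$

Let $N_\pm$ be the numbers of positive and negative windings. In the notation of [1], equation (3.4) becomes

$$\mathcal X=(-T)^{N_-}\mathcal X_{\mathrm{bulk}_g}+(1+T)\,q^{\Sigma+2}U,$$

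$$\mathcal X_{\mathrm{bulk}_g}=\frac{-qT}{(q^{-1}-qT)^{g+2}}\Big(\prod_i(1+[3]\lambda^{n_i})+[3]\prod_i(1-\lambda^{n_i})\Big).$$

**Corollary 3.** *For a knot $\vec n=(p_1,\dots,p_g,-r)$ with $g\geq1$ and all $p_i>r\ge1$, we have $U\ne0$. For even $r$,*

$$U=\prod_{i=1}^g\frac{1+[3]\lambda^{p_i-r}}{1-\lambda}.\tag{3.8}$$

*For odd $r$,*

$$U=\frac{-\lambda}{(1-\lambda)^{g+1}}\Big([3]\prod_{i=1}^g\big(1-\lambda^{p_i-r-1}\big)+\lambda\prod_{i=1}^g\big(1+[3]\lambda^{p_i-r-1}\big)\Big).\tag{3.9}$$

Formula (3.8) is the nimble correction conjectured in [1]. Formula (3.9) covers their "neutral" exceptional regions in every genus. It replaces the genus-2 correction printed there, which depends on only one winding.

**Corollary 4.** *A pretzel knot with $c_\mu>0$ is thin if and only if at most $c+1$ of its windings are $\le-2$.*

**Remark.** Thus $\mathrm{Pretzel}[-r,r,p_2,\dots,p_g]$ is thin whenever it is a knot with $r\geq 3$ odd, $g\ge2$ and all $p_i\ge r$. These knots are not quasi-alternating [10]. In the other direction, the face $n_J=-1$, $n_{i\ne J}>1$, included in $\mathrm{bulk}_g$ in [1], consists of thick knots once $g\ge3$.

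### 3.3 Resonant evolution

Fix the signs and parities of the windings of a knot, and consider the chamber

$$0<n_J<|n_i|\quad\text{for all }i\ne J.$$

These chambers and their mirrors cover all lists with a unique shortest winding. Theorem 1 also covers the walls between them.

For $I\subset\{0,\dots,g\}$ put $n_I=\sum_{i\in I}n_i$ and $\epsilon_I=\sum_{i\in I}\epsilon_i$. Expanding the second form of (3.1) gives $\Omega=\sum_I\alpha_I\lambda^{n_I}$, where

$$\alpha_I=\lambda^{-\epsilon_I}\prod_{i\notin I}\frac1{1-\lambda^{\epsilon_i}}\ \sum_{s\ge2}\omega_s\,[z^{-s}]\prod_{i\in I}\Big(z^{\epsilon_i}-\frac1{1-\lambda^{\epsilon_i}}\Big)$$

and $[z^{-s}]$ extracts a coefficient. The $\alpha_I$ depend only on the signs. In the chamber $\mu=n_J$, and the sum in (3.5) is geometric. With $M=\lceil n_J/2\rceil$ it equals

$$\boxed{\ U=\sum_{\epsilon_I\ne0}\alpha_I\,\lambda^{n_I}\,\frac{1-\lambda^{-2M\epsilon_I}}{1-\lambda^{-2\epsilon_I}}\ +\ M\sum_{\epsilon_I=0}\alpha_I\,\lambda^{n_I}\ }\tag{3.10}$$

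**Corollary 5.** *In this chamber the eigenvalues in each direction $i\ne J$ are among $1,\lambda$. In direction $J$ they are among $1$, $\lambda$ and $\lambda^d$ with $3-N_+\le d\le N_-$. The term linear in $M$ is nonzero exactly when $N_+\ge2$ and $N_-\ge2$. In that case $\mathcal P$ is not a finite sum of pure exponentials in the windings.*

*Proof.* Let $I$ contain $a$ positive and $b$ negative windings. Clearly $\alpha_I=0$ if $b\le1$. Suppose $b\ge2$ and let $\lambda\to\infty$ in the sum over $s$. A term with $k$ factors $z$ and $s+k\le b$ factors $z^{-1}$ has order $\lambda^{2s-1-a+k}$. This is largest only for $s=b$, $k=0$, so $\alpha_I\ne0$.

In $\lambda^{n_I-2M\epsilon_I}$ the coefficient of $n_J$ in the exponent is $-\epsilon_{I\setminus\{J\}}$, which gives the range of $d$. A set with $\epsilon_I=0$ and $b\ge2$ exists exactly when $N_\pm\ge2$.

Finally, the chamber with fixed parities is an affine copy of $\mathbb N^{g+1}$. On such a set, an expansion in distinct exponentials with polynomial coefficients is unique. So the linear term cannot cancel or be rewritten. ∎

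The first resonant case is $\vec n=(p_1,p_2,-r_1,-r_2)$ with $p_1$ shortest. Only $s=2$ contributes, and

$$U=\frac{(1+\lambda^2)(1+\lambda^3)}{(1-\lambda)^2\,\lambda^{r_1+r_2+2}}\left(\lambda^2\frac{1-\lambda^{4M}}{1-\lambda^4}-\lambda(\lambda^{p_1}+\lambda^{p_2})\frac{1-\lambda^{2M}}{1-\lambda^2}+M\lambda^{p_1+p_2}\right).\tag{3.11}$$

## 4 Removing a full twist from every braid

We first reduce $C(\vec n)$ to a single linear map. We then recognize the essential part of this map as a differential of $C(\vec n')$.

### 4.1 Reduction to a two-term complex

Let $W$ be the free abelian group on the states $e$ with all $e_i\ge0$. Put

$$m(e)=\sum_{i:\,e_i=0}\epsilon_i,\qquad \deg e=\sum_i\big(n_i-\epsilon_i(e_i+1)\big).$$

Let $W_m$ be the part with given $m$. The symbol $\dim$ means dimension graded by $\lambda^{\deg}$, so $\dim W_m=G_m$.

A *step* in braid $i$ replaces $e_i$ by $e_i-\epsilon_i$, and gives zero if the result is outside $\{0,\dots,|n_i|-1\}$. Write this operator as $\partial_i+a_i+b_i$, where

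- $\partial_i$ is the step between $0$ and $1$;
- $a_i$ consists of the steps between $2r$ and $2r+1$, for $r\ge1$;
- $b_i$ consists of the steps between $2r-1$ and $2r$, for $r\ge1$.

All steps raise $\deg$ by one. The operator $\partial_i$ raises $m$ by one, while $a_i$ and $b_i$ preserve it. Put $\rho_i=-1$ if $e_i=0$ and $\rho_i=1$ otherwise, and put $\sigma_i=\rho_0\cdots\rho_{i-1}$. We regard signs as diagonal operators.

**Lemma 6.** *Over $\mathbb Z$, the complex $C(\vec n)$ is homotopy equivalent to a direct sum of two pieces. The first is free, has zero differential, and has polynomial*

$$q^{\Sigma+1}\sum_{s\ge2}\theta_s(\lambda^{-1})\,G_{-s}+q^{\Sigma-1}\sum_{s\ge2}\theta_s(\lambda)\,G_s.\tag{4.1}$$

*The second is the map $\Phi:W_{-1}\oplus W_0\to W_0\oplus W_1$ given by*

$$\sum_i\eta_i\,(\partial_i+a_i+\sigma_ib_i),\tag{4.2}$$

*with the component $W_{-1}\to W_{-1}$ discarded. A vector $e$ has weight $q^{\Sigma+1}\lambda^{\deg e}$ in the source and $q^{\Sigma-1}\lambda^{\deg e}$ in the target.*

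*Proof.* Write the differential as $d'+d''$, where $d'$ consists of saddles and $d''$ of dots. With $d'$ alone, $C(\vec n)$ is a direct sum of complexes $C_e$, where $C_e$ contains the states $f$ with $\max(f_i,0)=e_i$ for all $i$.

The complex $C_e$ is the cube of resolutions of a closed *horizontal* two-strand braid, with one crossing of sign $\epsilon_i$ for each $e_i=0$. This link is $\mathrm{Torus}[2,m]$ with $m=m(e)$. Hence $H(C_e)$ is free, and its polynomial is $q^\Sigma\lambda^{\deg e}$ times

$$q\,\theta_{-m}(\lambda^{-1})\quad(m<0),\qquad q+q^{-1}\quad(m=0),\qquad q^{-1}\theta_m(\lambda)\quad(m>0).\tag{4.3}$$

Call a class *upper* or *lower* according as its prefactor in (4.3) is $q$ or $q^{-1}$. Its *internal degree* is the power of $\lambda$ in (4.3). This is the homological degree in the cube, counted from the state $e$.

Choose a graded deformation retraction $(\iota,p,\mathsf h)$ of each $C_e$ onto its homology. Since $d''$ raises the bounded quantity $\deg e$, the homological perturbation lemma applies. It gives an equivalent complex $\bigoplus_eH(C_e)$ with differential

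$$\sum_{r\ge0}\pm\, p\,d''(\mathsf h\,d'')^r\iota .$$

The $r$-th term lowers the internal degree by $r$. The differential multiplies weights by $T=q^{-2}\lambda$, so it can only send upper classes to lower ones. Upper classes have internal degree $\le0$, and lower classes have internal degree $\ge0$. Therefore only $r=0$ contributes, and only between classes of internal degree zero.

This term raises $m$ by $0$ or $1$. So it goes from $m\in\{-1,0\}$ to $m\in\{0,1\}$, and the classes with $|m|\ge2$ split off as (4.1).

It remains to compute the map. The state $e$ has two circles, of which the upper one is marked. Let $\psi_e$ be this state labelled $X$. Let $\phi_e$ be the functional that reads off the coefficient of this state labelled $1$. Merging with the marked circle kills $X$, and splitting the marked circle produces $X$. So $\psi_e$ is a cycle and $\phi_e$ is a cocycle of $C_e$.

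In internal degree zero, $\psi_e$ generates the lower homology when $m\ge0$, and $\phi_e$ maps the upper homology isomorphically to $\mathbb Z$ when $m\le0$. This is immediate if all crossings have the same sign. In general, insert cancelling pairs of crossings by the second Reidemeister equivalence [7]. Up to signs, its components are the identity and a saddle followed by a birth. The saddle kills $\psi$, so the equivalence preserves both $\psi$ and $\phi$ up to sign, as in [8]. We use these generators to identify the homology groups with the $W_m$.

The operator $y_i-x_i$ vanishes on any state with a vertical smoothing, since both dots then lie on one circle. Hence a step $e\to\tilde e$ of type $\partial_i$ or $a_i$ acts by $v\mapsto\eta_i(e)\,\phi_e(v)\,\psi_{\tilde e}$.

For $y_i+x_i$, slide both dots left to the closing arcs. Up to homotopy, a dot changes sign when it passes a crossing. The homotopy is the reversed saddle, by the neck-cutting relation [7]. So on $C_e$

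$$y_i+x_i\simeq\sigma_i(y_*+x_*)=\sigma_i(y_*-x_*),$$

where $x_*=0$ and $y_*$ are the dots on the closing arcs. A step of type $b_i$ therefore induces the same map as before, multiplied by $\sigma_i$. This proves (4.2). ∎

Over a field, Lemma 6 gives the two diagonals in (3.4), with

$$U=\sum_{s\ge2}\theta_s(\lambda^{-1})G_{-s}+\dim\ker\Phi,\qquad L=\sum_{s\ge2}\theta_s(\lambda)G_s+\dim\operatorname{coker}\Phi.\tag{4.4}$$

Also $\dim\operatorname{coker}\Phi-\lambda\dim\ker\Phi=G_0+G_1-\lambda(G_{-1}+G_0)$. So for every integer $m$, the coefficient of $G_m$ in $L-\lambda U$ is $(1-\lambda+\lambda^2-\lambda^{m+1})/(1-\lambda)$. This proves $L-\lambda U=V$.

### 4.2 The complex of the shorter pretzel

Flypes move the windings $\pm1$ to the right end of the list. They do not change $\mathcal P$, $G$, $\vec n'$ or the marked link. We then omit the corresponding coordinates, which always equal $0$, and retain their contribution $c$ to $m$. The remaining braids are numbered $0,\dots,N-1$.

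A basis vector $e$ determines a state $e'$ of $\vec n'$ by $e'_i=\max(e_i-2,-1)$. Put $\kappa_i(e)=\eta_i(e')$, so that $\eta_i=\kappa_i\sigma_i$.

Rescale each $e$ by the sign $\prod_{i:\,e_i=0}\kappa_i(e)$. This multiplies $\partial_i$ by $\kappa_i$. It multiplies $a_i$ and $b_i$ by $\prod_{k>i}\rho_k$, which equals $\sigma_i\sigma_N$ wherever they act. The sign $\sigma_N=(-1)^{m-c}$ is constant on $W_0$. Therefore

$$\Phi(v,w)=(\partial v\pm tw,\ \partial w),\qquad \partial=\sum_i\sigma_i\partial_i,\qquad t=\sum_i\kappa_i(a_i+\sigma_ib_i).\tag{4.5}$$

Put $Z=\ker\partial$ and $B=\operatorname{im}\partial$. Let $\mathcal H\subset W_c$ be spanned by the vectors with all $e_i\ge2$, and let $\pi:W\to\mathcal H$ be the coordinate projection. Let $\mathcal H\psi$ be a second copy of $\mathcal H$.

**Lemma 7.** *We have $Z=B\oplus\mathcal H$, and $B$ is a direct summand of $W$. Over $\mathbb Z$, the complex $C(\vec n')$ is isomorphic to*

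$$\mathcal K=Z\oplus\mathcal H\psi,\qquad \mathsf d\,v=\partial tv+(\pi tv)\psi\quad(v\in Z),\qquad\mathsf d(\mathcal H\psi)=0.\tag{4.6}$$

*A homogeneous $v\in Z_m$ has weight $q^{\Sigma-c+1-2j}\lambda^{\deg v-j}$, where $j=m-c$. The element $e\psi$ has weight $q^{\Sigma-c-1}\lambda^{\deg e}$.*

*Proof.* **Step 1: an auxiliary closure.** Take the row of braids $\vec n'$. Join its two left ends by a marked arc, and join its two right ends to each other. Let $\widehat C$ be the resulting complex. Each of its states is a row of circles, the first one marked. Here $x_i=y_i$, so the dot maps in (2.2) are alternately $0$ and $2x_i$.

On $W$ put $\xi_i=\big(\sum_{k<i}\sigma_k\partial_k\big)\sigma_i$. Then

$$\xi_0=0,\qquad \xi_{i+1}=(\xi_i+\partial_i)\rho_i,\qquad \xi_N=\partial\sigma_N.$$

The operators $\kappa_i$ and $a_i$ commute with $\partial$. The operator $\sigma_ib_i$ commutes with $\sigma_k\partial_k$ for $k>i$ and anticommutes with it for $k<i$. Hence

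$$\partial t-t\partial=\sum_i\kappa_i\tau_i,\qquad \tau_i=2\xi_ib_i+\partial_ib_i-b_i\partial_i.\tag{4.7}$$

We claim that $\widehat C$ can be identified with $W$ so that its differential is (4.7) and the dot on its last circle is $\xi_N$.

For no braids both groups are $\mathbb Z$. Suppose the identification is made for the first $i$ braids, with complex $\mathcal M$ and dot $\xi=\xi_i$. Write $v|r\rangle$ for $v\in\mathcal M$ with the coordinate $e_i=r$ appended. Adding braid $i$ gives a copy of $\mathcal M$ for each $f\ge0$, which we send to $\mathcal M|f+2\rangle$. For $f=-1$ it gives $\mathcal M\otimes\mathcal A$, which we map isomorphically onto $\mathcal M|0\rangle\oplus\mathcal M|1\rangle$ by

$$\begin{array}{lll}\epsilon_i=+1:&v\otimes1\mapsto v|1\rangle,&v\otimes X\mapsto\xi v|1\rangle+v|0\rangle,\\[2pt]\epsilon_i=-1:&v\otimes1\mapsto-v|0\rangle,&v\otimes X\mapsto\xi v|0\rangle+v|1\rangle.\end{array}\tag{4.8}$$

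These maps commute with the differential of $\mathcal M$, because $\xi$ does. There are four further checks.

- Since $\xi^2=0$, the operator $\xi_{i+1}$ acts by $v\otimes1\mapsto v\otimes X\mapsto0$. On the other summands it equals $\xi$. So it is the dot on the last circle.
- For $\epsilon_i=+1$ we have $\tau_i(v|2\rangle)=2\xi v|1\rangle+v|0\rangle$. This is the image of $\xi v\otimes1+v\otimes X$, so it is the splitting map.
- For $\epsilon_i=-1$ we have $\tau_i(v|0\rangle)=-v|2\rangle$ and $\tau_i(v|1\rangle)=2\xi v|2\rangle$. Thus $v\otimes1\mapsto v$ and $v\otimes X\mapsto\xi v$, which is the merging map.
- The remaining components of $\tau_i$ are $2\xi b_i$. These are the dot maps.

If $|n_i|=2$, then $\tau_i=0$ and only the first check is needed. The factor $\kappa_i$ is the sign prescribed in Section 2. This proves the claim.

Under this identification $e$ has weight $q^{\Sigma-c-2j}\lambda^{\deg e-j}$, with $j=m(e)-c$. Indeed, for $f\ge0$ the new braid contributes $q^{\epsilon_i}\lambda^{n_i-\epsilon_i(e_i+1)}$. For $v\otimes1$ it contributes $q\lambda^{n_i-2\epsilon_i}$, in agreement with (4.8). A dot multiplies the weight by $q^{-2}$ and raises both $j$ and $\deg$ by one.

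**Step 2: the pretzel closure.** Write $\widehat C=W^\circ\oplus\mathcal H$, where $W^\circ$ comes from the states with a vertical smoothing. In those states the last circle is unmarked, so $W^\circ$ is free over $\mathbb Z[\xi_N]/(\xi_N^2)$. On $\mathcal H$ we have $\xi_N=0$. As $\xi_N=\partial\sigma_N$, this gives $B=\xi_NW^\circ$ and the first sentence of the lemma.

In the pretzel closure, the first and last circles of such a state become one marked circle. So these states contribute $W^\circ/\xi_NW^\circ$ to $C(\vec n')$, and the arrows among them are induced from $\widehat C$. We identify this quotient with $B$ by $[v]\mapsto\xi_Nv$. A state without vertical smoothings has two circles. We send its labels $1$ and $X$ to $e\in\mathcal H$ and $e\psi$.

On $Z$, the operator $\partial t$ equals the differential (4.7) of $\widehat C$. We compare (4.6) with the four kinds of arrows in $C(\vec n')$.

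- *Both states have vertical smoothings.* These arrows give $\partial t|_B$, because $\xi_N$ commutes with (4.7) and kills $\mathcal H$.
- *The first vertical smoothing is created.* In $C(\vec n')$ the map is $1\mapsto\kappa_i[1]$, $X\mapsto0$. In $\widehat C$ it is $1\mapsto\kappa_i\,1\otimes X=\kappa_i\,\xi_N1$. So these arrows give $\partial t|_{\mathcal H}$.
- *The only vertical smoothing is removed.* Then $\epsilon_i=-1$, and the map is $[1]\mapsto\kappa_iX$. By (4.8), $\xi_N1$ is the basis vector with $e_i=1$ and all other coordinates at least $2$. The operator $\pi t$ changes $e_i$ to $2$ with sign $\kappa_i$. It vanishes on the parts of $B$ belonging to other kinds of states. So these arrows give $(\pi t|_B)\psi$.
- *Neither state has a vertical smoothing.* Each dot map is $1\mapsto\kappa_iX$, $X\mapsto0$. These arrows give $(\pi t|_{\mathcal H})\psi$.

This proves (4.6). Finally, $[v]$ has one unmarked circle fewer than $v$, so its weight is $q$ times the weight of $\xi_Nv$ in $\widehat C$. The labels $1$ and $X$ multiply the weight of $e\in\mathcal H$ by $q$ and $q^{-1}$. This gives the stated weights. ∎

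### 4.3 Proof of Theorem 2

Let $\bar t:Z_0\to W_0/B_0$ be induced by $t$. Formula (4.5) gives exact sequences

$$0\to Z_{-1}\to\ker\Phi\to\ker\bar t\to0,\qquad 0\to\operatorname{coker}\bar t\to\operatorname{coker}\Phi\to W_1/B_1\to0.\tag{4.9}$$

By Lemma 7, the map $w\mapsto\partial w+(\pi w)\psi$ embeds $W_0/B_0$ as a direct summand of diagonal $1-c$ of $\mathcal K$. It turns $\bar t$ into $\mathsf d|_{Z_0}$. Diagonal $-c$ consists of $Z_0$ and possibly $\mathcal H\psi$, on which $\mathsf d$ vanishes. So $\operatorname{coker}\bar t$ has the same torsion as the homology of $\mathcal K$ on diagonal $1-c$. Since $W_1/B_1$ is free, (4.9) and Lemma 6 prove the statement about torsion.

Now work over a field. Let $K_m$ be the graded dimension of the kernel of $\mathsf d$ on $Z_m$. By (4.9),

$$\dim\ker\Phi=\dim Z_{-1}+K_0.\tag{4.10}$$

Assume $c\ge0$. Then $Z_m=B_m$ for $m<0$, so $\dim Z_m=\lambda(G_{m-1}-\dim Z_{m-1})$. Iterating,

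$$\dim Z_{-a}=\sum_{s>a}(-1)^{s-a-1}\lambda^{s-a}G_{-s}\qquad(a\ge1).$$

For $m\le0$, the group $Z_m$ is all of diagonal $m-c$ of $\mathcal K$, and $\mathsf d:Z_{m-1}\to Z_m$ raises $\deg$ by two. Counting cycles as homology plus boundaries gives

$$K_m=\lambda^{m-c}h_{m-c}+\lambda^2(\dim Z_{m-1}-K_{m-1}).$$

Therefore

$$K_0=\lambda^{-c}\sum_{a\ge0}(-\lambda)^ah_{-a-c}+\sum_{a\ge1}(-1)^{a-1}\lambda^{2a}\dim Z_{-a}.$$

Substitute these expressions into (4.10) and (4.4). The coefficient of $G_{-s}$ in $U$ is

$$\theta_s(\lambda^{-1})+(-1)^s\lambda^{s-1}+(-1)^s\sum_{a=1}^{s-1}\lambda^{s+a}=\omega_s.$$

This proves (3.7). ∎

## 5 Solving the recursion for links and knots

### 5.1 Zero windings and pretzel links

Each use of Theorem 2, after mirroring if $c<0$, decreases $\sum|n_i|$. The process ends either at the empty list, where $\mathcal P=q+q^{-1}$, or at a list containing zeros.

Zeros cut the cyclic list into blocks. Each block is a connected sum of two-strand torus links, and the complex is the tensor product of the complexes of the blocks. Their homology is standard, and we record it in our normalization. For one block put

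$$R=\prod_iq^{\epsilon_i}w_{n_i}(\lambda),\qquad E=\prod_iq^{\epsilon_i}\Big(\lambda^{n_i}+\frac{1+(-1)^{n_i}}2\Big).\tag{5.1}$$

Build the block one braid at a time, as in Step 1 above. Since $y-x=0$, adding a braid to $(\mathcal M,\xi)$ gives a direct sum of the following complexes:

- the cone of the saddle, which is quasi-isomorphic to $(\mathcal M,-\xi)$ with weight $q^\epsilon\lambda^n$ (take the kernel of the merge or the cokernel of the split);
- cones of $2\xi:\mathcal M\to\mathcal M$;
- for even $n$, one copy of $\mathcal M$ with weight $q^\epsilon$.

For the marked block, start from $(\mathbb Z,0)$ on each side of the marked point. The homology is then free, with polynomial $R$.

For an unmarked block, start from $\mathcal A$. Multiplication by $2X$ is null-homotopic on the complex $\mathcal A\xrightarrow{2X}\mathcal A$. So the result is a sum of copies of $\mathcal A$, counted by $E$, and copies of this two-term complex, counted by $(R-E)/(1+\lambda)$. The free part of the homology and its $\mathbb Z/2$ summands have the respective polynomials

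$$(q+q^{-1})E+(q^{-1}+q\lambda)\frac{R-E}{1+\lambda}\qquad\text{and}\qquad q^{-1}\lambda\,\frac{R-E}{1+\lambda}.$$

The Künneth formula and Theorem 2 now give $\mathcal P$ for every pretzel link over every field. They also show that all torsion has order two. Hence the answers over $\mathbb Q$ and $\mathbb F_2$ determine the bigraded integral homology.

**Remark.** Torsion does occur for links. For $\vec n=(-2,-5,2)$ we get $\vec n'=(0,-3,0)$, a marked unknot beside a trefoil. Its $\mathbb Z/2$ lies on diagonal $1$, so it passes to $\vec n$.

### 5.2 Proof of Theorem 1

Suppose $\vec n$ has at most one even entry. The recursion preserves this property, so the final list has at most one zero. Its homology is free, and by Theorem 2 so is that of $\vec n$.

If $\vec n'$ has no zero, then by (3.4) only $h_0=U(\vec n')$ and $h_1=L(\vec n')$ can be nonzero. If $\vec n'$ has one zero, coming from $n_J=2\epsilon_J$, then $\mathcal P(\vec n')=R$ lies on diagonal $(1+\epsilon_J)/2$. In both cases $h_j=0$ for $j<0$.

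Apply (3.7) to $\vec n^{(k)}$, for which $c=c_{2k+1}$. The even winding, if there is one, has absolute value at least $\mu$. There are three cases.

- If $2k+2<\mu$, then $c=0$ and no zero appears. So $U(\vec n^{(k)})=\Omega(\vec n^{(k)})+U(\vec n^{(k+1)})$.
- If $2k+2=\mu$, then $c=0$ and a zero comes from the winding $+2$. So $h_0=0$ and $U(\vec n^{(k)})=\Omega(\vec n^{(k)})$.
- If $2k+1=\mu$, then $c>0$ and only $h_j$ with $j<0$ enter. Again $U(\vec n^{(k)})=\Omega(\vec n^{(k)})$.

Summing over $k$ and using (3.4) gives (3.5). ∎

The same proof works for any link with at most one even winding and $c_\mu>0$.

### 5.3 Proofs of Corollaries 3 and 4

*Corollary 3.* With only one negative winding, $\Omega=0$. So Theorem 2 lowers $r$ and all $p_i$ by two without changing $U$, as long as $r\ge3$. For even $r$, the last step gives $U=h_0=\prod_iw_{p_i-r}(\lambda)$, which is (3.8).

For odd $r$ it remains to treat $r=1$. Then $c=-1$ and $\vec n'=(p_i-2)_i$. By Section 5.2, $h_j=0$ for $j\ne1$, and $h_1=V(\vec n')$ with all signs taken to be $+1$. This includes the case of a zero entry, because then $w_0(1)=0$ and $w_0(\lambda)=1-\lambda^{-1}$.

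Since $W_{-2}=0$, diagonal $0$ of $\mathcal K$ is $Z_{-1}=\mathcal H$, and $\mathsf d$ is injective on it. Its dimension is

$$H=\prod_i\frac{1-\lambda^{p_i-2}}{1-\lambda}.$$

Diagonal $1$ is $Z_0\oplus\mathcal H\psi$. Counting its cycles gives $\lambda^{-1}K_0+H=h_1+\lambda H$. By (4.4) and (4.10),

$$U=H+K_0=(1-\lambda+\lambda^2)H+\lambda h_1,$$

which is (3.9). The homology of $\vec n'$ is nonzero, so $U(1)\ge h_1(1)>0$. ∎

*Corollary 4.* Let $\ell_+$ and $\ell_-$ count the windings $\ge2$ and $\le-2$. The extreme powers of $z$ in $G$ are $c+\ell_+$ and $c-\ell_-$.

Suppose $\ell_-\le c+1$. Then $\Omega(\vec n)=0$. If $c>0$, this is the only term of $U$ in (3.5). If $c=0$, every later list has at most one negative entry, so the other terms vanish too. Thus $U=0$ and the knot is thin.

Suppose $\ell_-\ge c+2$. Then $U\ne0$ by (4.4). If $c+\ell_+\ge2$, the same formula gives $L\ne0$. Otherwise $c_\mu>0$ forces $c+\ell_+=1$. After cancelling pairs $1,-1$, there is then a single positive winding, and it is strictly the shortest. So $L\ne0$ by the mirror image of Corollary 3. ∎

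## 6 Other approaches to related problems

### 6.1 Pretzels of genus two

After partial results of Suzuki, Starkston and Qazaqzeh [13], Manion computed the unreduced rational homology of all three-strand pretzel links [5]. He then computed their reduced integral homology for one choice of marked point [4], and identified the thin ones.

The paper [4] is the closest predecessor of ours. It also starts from the product of the chains (2.2), and it simplifies this product by counting signed paths in a three-dimensional box. Lemmas 6 and 7 replace that count with an argument that works for any number of braids.

### 6.2 Pretzels of higher genus

The bound of two diagonals is known, because pretzel links have Turaev genus at most one [11]. Quasi-alternating links are thin [12], and the quasi-alternating pretzels were classified in [10, 11]. Greene [10] also notes that the adequate non-alternating ones are thick. These results account for much of Corollary 4, but they do not give the homology in the thick cases.

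Díaz and Manchón [14] constructed torsion classes in the unreduced homology. Belousov and Stepaniuk [15] computed the Rasmussen invariant of pretzel knots with all windings odd. Their answer is governed by the same shortest uncancelled winding as (3.5). Kotelskiy, Watson and Zibrowius [16] developed a general gluing theory for four-ended tangles and applied it to mutation. For pretzel knots, invariance of the integral homology under permutations of the windings can be read off from Theorem 1.

### 6.3 Evolution formulas

The Jones term (3.2) is the formula of [9] in other variables. Piecewise evolution of Khovanov polynomials was studied for torus knots in [2] and for double-braid knots in [3]. The product (3.8) and the special role of one direction were discovered in [1].

## 7 Conclusion and further directions

The reduced Khovanov homology of pretzel knots and links is now determined in every genus. Its dependence on the windings has a simple origin: all braids are untwisted together until the shortest uncancelled one runs out. Summing over this process produces geometric progressions. Ratios different from $1$ give nimble eigenvalues, and the ratio $1$ gives resonance.

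Over $\mathbb F_2$ the unreduced polynomial is $q+q^{-1}$ times the reduced one [17], so it is determined as well. We have not computed the unreduced homology in other characteristics, and the unreduced conjectures of [1] are not proved here. A natural approach to them is to extend Lemma 7 to the Bar-Natan deformation. Another open question is whether a similar recursion exists for Montesinos knots.

## Appendix. Explicit examples

The mirror map exchanges $U(\lambda)$ and $L(\lambda^{-1})$, and $\omega_2=\lambda^{-2}+1+\lambda+\lambda^3$. Theorem 1 and Corollary 3 give the following values.

| $\vec n$ | $U$ | $L$ |
|---|---|---|
| $(3,3,-2)$ | $\lambda^2$ | $\lambda+\lambda^3+\lambda^4+\lambda^6$ |
| $(5,3,-2)$ | $\lambda+\lambda^2+\lambda^4$ | $\lambda^3+\lambda^5+\lambda^6+\lambda^8$ |
| $(5,5,-3)$ | $1+\lambda^2+\lambda^3$ | $\lambda^4(1+\lambda)(1+\lambda^2)(1+\lambda^3)$ |
| $(2,3,3,-1)$ | $\lambda^3$ | $\lambda^2+\lambda^4+\lambda^5+\lambda^7$ |
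| $(2,3,-3,-3)$ | $\lambda^{-6}(1+\lambda)(1+\lambda^2)(1+\lambda^3)$ | $\lambda^{-1}+\lambda^{-2}(1+\lambda)^2(1+\lambda^2)(1+\lambda^3)$ |

The first two rows reproduce the polynomials of $\mathrm{Torus}[3,4]$ and $\mathrm{Torus}[3,5]$ quoted in [1]. The third has ranks $3$ and $8$, as in [4]. The fourth is another diagram of $\mathrm{Torus}[3,4]$, and its $\mathcal P$ differs from the first by the framing factor $q^3T$. The fifth is the case $M=1$ of (3.11).
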